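\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\un}{\underline}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\red}[2]{\{#1,#2\}_{\un{N}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[A direct proof of the Falceto-Zambon theorem]{A direct proof of the Falceto-Zambon reduction theorem for Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the Poisson reduction theorem of Falceto and Zambon from a single
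identity, which says that bracketing with an invariant function amounts to
differentiating along the submanifold. The argument needs fewer assumptions
than the theorem provides, and it also computes the exact obstruction to the
Jacobi identity. As applications we give short proofs of the known results on
canonical subbundles and on reduction by distributions.
\end{abstract}
\maketitle

\section{Introduction}

The phase space of a mechanical system is usually a symplectic or Poisson
manifold. Constraints confine the system to a submanifold, symmetries identify
points of that submanifold, and reduction theory asks when the resulting space
carries a Poisson bracket again. Marsden and Ratiu \cite{MR} gave an answer that
covers both hamiltonian and coisotropic reduction.

Their construction takes a submanifold $N$ of a Poisson manifold $M$ and a
subbundle $B$ of $TM$ along $N$. To bracket two functions on $N/(B\cap TN)$, one
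extends them to $M$ with differentials annihilating $B$, brackets the extensions,
and restricts to $N$. Falceto and Zambon \cite{FZ} observed that under the
assumptions of \cite{MR} the outcome remembers only $B\cap TN$. Their main result
\cite[Thm.~3.1]{FZ} gives weaker assumptions, involving a second subbundle
$D\subset B$, under which the outcome is Poisson and may really depend on $B$.

The purpose of this note is to simplify the proof of that result. The proof in
\cite{FZ}, and its algebraic versions by Cattaneo and Zambon \cite[\S 8]{CZ1} and
by Falceto, Ferro, Ibort and Marmo \cite[\S 4]{FFIM}, work by comparing
extensions. One comparison shows that the bracket is well defined. The reduced
bracket of two functions is then extended to $M$ again, and a second comparison
gives the Jacobi identity. We use instead the component tangent to $N$ of a
hamiltonian vector field. This gives one identity, eq.~\eqref{key}, from which
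both facts are read off by substitution.

The earlier proofs are already short, so the gain for the theorem itself lies
in the steps removed more than in length; Remark \ref{compare} lists them. The
gain is larger in the applications. In Prop.~\ref{dist} we obtain the reduction
by distributions of \cite[Prop.~4.2]{FZ}, together with its improvement
\cite[Thm.~6.10]{CZ2}, without graded geometry and without constructing
extensions adapted to a foliation.

Correcting a hamiltonian vector field to make it tangent to a submanifold is an
old idea. It underlies the Dirac bracket \cite{Di} and Courant's bracket of
admissible functions on a submanifold \cite{Co}. It also occurs in the proof of
\cite[Prop.~A.2]{FZ}, where a correction in $B$ serves to identify the reduced
bracket with that of an almost Dirac structure. Our point is that a correction
taken in $D$ proves the whole theorem.

Section 2 fixes the terminology. Section 3 contains the proof, which relies on
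no outside result, and Section 4 contains the applications. The appendix
translates the argument into algebraic terms.

We mention that the theorem has been carried over to Nambu-Poisson manifolds in
\cite{Das}, and that a recent treatment of Marsden-Ratiu reduction through Dirac
structures is given in \cite{AAFM}.

\section{Marsden-Ratiu reduction}

Throughout we work with the following data, in the notation of \cite{FZ}.
\begin{center}
\fbox{\parbox[c]{11.5cm}{\begin{center}
a Poisson manifold $(M,\{\cdot,\cdot\})$ with bivector field $\Pi$,\\
an embedded submanifold $\iota:N\hookrightarrow M$,\\
a subbundle $B$ of $T_NM:=TM|_N$,\\
with $F:=B\cap TN$ of constant rank and integrable.
\end{center}}}
\end{center}

For $E\subset T_NM$ let $\Ci(M)_E$ be the space of \emph{$E$-invariant}
functions, those whose differential annihilates $E$ at every point of $N$.
Define $\Ci(N)_F$ in the same way. When $\un{N}:=N/F$ is smooth we have
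$\Ci(N)_F\cong\Ci(\un{N})$, but smoothness of $\un{N}$ is never assumed.

We write $B^\circ$ for the annihilator of $B$, we put $\sharp\xi:=\Pi(\xi,\cdot)$,
and we denote by $X_a:=\sharp da=\{a,\cdot\}$ the hamiltonian vector field of
$a$. If $a$ is $B$-invariant, then $X_a|_N$ takes values in $\sharp B^\circ$.

\begin{definition}[\cite{MR,FZ}]
$(M,\{\cdot,\cdot\},N,B)$ is {\bf Poisson reducible} if the algebra $\Ci(N)_F$
has a Poisson bracket such that
\begin{equation}\label{defbr}
\red{f}{g}=\iota^*\{a,b\}
\end{equation}
whenever $a,b\in\Ci(M)_B$ extend $f,g\in\Ci(N)_F$.
\end{definition}

\begin{definition}[\cite{MR}]
$B$ is {\bf canonical} if $\Ci(M)_B$ is closed under the Poisson bracket.
\end{definition}

The Marsden-Ratiu theorem states that, for canonical $B$ and smooth $\un N$,
Poisson reducibility is equivalent to $\sharp B^\circ\subset TN+B$.

As in \cite{FZ}, we suppose that every $F$-invariant function on $N$ has a
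$B$-invariant extension.\footnote{This holds after replacing $M$ by a tubular
neighborhood of $N$. Choose one whose fibers have tangent spaces along $N$
containing a complement of $F$ in $B$, and extend functions constantly along
the fibers.} In Thm.~\ref{gen} this is already among the hypotheses.

\section{The extended reduction theorem}

The following is \cite[Thm.~3.1]{FZ}, except that there $\cB$ is also required to
be a multiplicative subalgebra.

\begin{theorem}[Falceto-Zambon]\label{gen}
Let $D$ be a subbundle with $F\subset D\subset B$, and let $\cB$ be a subset of
$\Ci(M)_B$ containing an extension of every function in $\Ci(N)_F$. If
\begin{align}
\sharp B^\circ&\subset TN+D,\label{sha}\\
\{\cB,\cB\}&\subset\Ci(M)_D,\label{bra}
\end{align}
then $(M,\{\cdot,\cdot\},N,B)$ is Poisson reducible.
\end{theorem}

\begin{proof}
For $a\in\Ci(M)_B$ use \eqref{sha} to write, at each point of $N$,
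$X_a=Y_a+Z_a$ with $Y_a\in TN$ and $Z_a\in D$. (Any choice will do, continuous
or not.) Then
\begin{equation}\label{key}
\iota^*\{a,u\}=Y_a(\iota^*u)\qquad\text{for all }u\in\Ci(M)_D.
\end{equation}

If $a,b\in\Ci(M)_B\subset\Ci(M)_D$ extend $f,g$, this gives
$$\iota^*\{a,b\}=Y_a\,g=-Y_b\,f.$$
The second expression does not involve the choice of $b$, nor the third that of
$a$. So \eqref{defbr} defines a skew-symmetric bracket, and $\red{f}{\cdot}=Y_a$
is a derivation.

If $a,b,c\in\cB$ extend $f,g,h$, then $u=\{b,c\}$ is $D$-invariant by
\eqref{bra}. Hence $\iota^*u=\red{g}{h}$ is $F$-invariant, and \eqref{key} reads
$$\iota^*\{a,\{b,c\}\}=Y_a\red{g}{h}=\red{f}{\red{g}{h}}.$$
Summing cyclically gives the Jacobi identity.
\end{proof}

\begin{remark}\label{compare}
The proof in \cite{FZ} passes from \eqref{sha} to the dual inclusion
$\sharp(TN+D)^\circ\subset B$, and applies it to the difference of two
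extensions of $f$. It then chooses an extension in $\cB$ of a reduced bracket, and
treats in the same way its difference from the ambient bracket. Above there is no
dualization, no extension of a reduced bracket is used, and neither difference is
formed. The reason is that $Y_a$ acts directly on functions on $N$. The vanishing
statement on which \cite{FZ} rests is the case $\iota^*u=0$ of \eqref{key}.
\end{remark}

\begin{remark}\label{less}
We did not use that $B$, $D$, $F$ are smooth or of constant rank, or that $F$ is
integrable. Condition \eqref{sha} served only to split $X_a$ for
$a\in\Ci(M)_B$.
\end{remark}

Keeping the term $Z_a$ turns the argument into a necessary and sufficient
condition.

\begin{proposition}\label{iff}
Assume $\sharp B^\circ\subset TN+B$. For each $a\in\Ci(M)_B$ fix a pointwise
splitting $X_a|_N=Y_a+Z_a$ with $Y_a\in TN$ and $Z_a\in B$. Then
$(M,\{\cdot,\cdot\},N,B)$ is Poisson reducible iff, for all $a,b,c\in\Ci(M)_B$,
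\begin{equation}\label{crit}
d\{b,c\}|_F=0\quad\text{and}\quad Z_a\{b,c\}+Z_b\{c,a\}+Z_c\{a,b\}=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $f,g,h$ be the restrictions of $a,b,c$. The first two paragraphs of the
previous proof, with $D=B$, show that \eqref{defbr} is a well-defined
skew-symmetric biderivation with $\red{f}{\cdot}=Y_a$. The first condition in
\eqref{crit} says that its values lie in $\Ci(N)_F$. When they do,
$\red{f}{\red{g}{h}}=\iota^*\{a,\{b,c\}\}-Z_a\{b,c\}$, and therefore
\begin{equation}\label{jac}
\sum_{\rm cycl}\red{f}{\red{g}{h}}=-\sum_{\rm cycl}Z_a\{b,c\}.
\end{equation}
So the second condition is the Jacobi identity.
\end{proof}

Thm.~\ref{gen} describes the situation in which, for suitable extensions, the
three terms on the right of \eqref{jac} vanish separately. Formulas of a similar
kind, expressing a Jacobiator through a splitting, are known in nonholonomic
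mechanics \cite{Ba}.

\section{Applications and examples}

Taking $D=F$ and $\cB=\Ci(M)_B$ in Thm.~\ref{gen} gives \cite[Prop.~4.1]{FZ}. We
now treat the other general reducibility criteria of that paper, again by looking
at hamiltonian vector fields.

\subsection{An application to canonical subbundles}

For a non-zero canonical subbundle there is nothing to split. This fact and its
consequences are due to Falceto and Zambon
\cite[Lemma~2.2, Thm.~2.2, Prop.~2.1]{FZ}; see also \cite[\S 4]{FFIM}. We keep
their idea of testing canonicity on functions that vanish to second order on $N$,
and shorten the argument by bracketing twice.

\begin{proposition}\label{can}
Let $B\neq0$ be canonical. Then $X_a$ is tangent to $N$ for all $a\in\Ci(M)_B$,
and $(M,\{\cdot,\cdot\},N,B)$ is Poisson reducible. Any canonical $B'\neq0$ with
$B'\cap TN=F$ induces the same bracket.
\end{proposition}

\begin{proof}
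Suppose $X_a(p)\notin T_pN$ at some $p\in N$. Near $p$, choose a hypersurface
containing $N$ and transverse to $X_a$. Flowing out of it gives coordinates
$(t,y_1,\dots,y_m)$ in which $X_a=\partial_t$ and $N\subset\{t=0\}$. Let $u$ be
$t^3/6$ or $t^2y_i/2$, multiplied by a cut-off function supported in the chart and
equal to $1$ near $p$. Since $du$ vanishes along $N$, the function $u$ is
$B$-invariant, and hence so is $\{a,\{a,u\}\}$. Near $p$ the latter equals $t$ or
$y_i$. Thus all coordinate differentials annihilate $B_p$, contradicting
$B\neq0$.

Reducibility follows from the proof of Thm.~\ref{gen} with $Y_a=X_a|_N$, $D=B$ and
$\cB=\Ci(M)_B$ (see Remark \ref{less}). Finally, let $a,b$ be $B$-invariant and
$a',b'$ be $B'$-invariant extensions of $f,g$. As $X_a$ and $X_{b'}$ are tangent
to $N$, we have $\iota^*\{a,b\}=\iota^*\{a,b'\}=\iota^*\{a',b'\}$.
\end{proof}

\begin{remark}
For $B=0$, reducibility forces $\iota^*\{a,u\}=0$ for all $a$ and all $u$
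vanishing on $N$. So every $X_a$ is tangent to $N$, that is, $N$ is a Poisson
submanifold. The converse is Thm.~\ref{gen} with $D=0$ and $\cB=\Ci(M)$.
\end{remark}

\subsection{An application to distributions}

The next criterion is stated in terms of vector fields, and is easier to check in
practice.

\begin{proposition}\label{dist}
Suppose that each point of $N$ has a neighborhood $U$ in $M$ carrying vector
fields $V_1,\dots,V_k$ such that, at the points of $N\cap U$,
\begin{itemize}
\item[i)] their span $D$ satisfies $F\subset D\subset B$ and
$\sharp B^\circ\subset TN+D$,
\item[ii)] $[V_i,V_j]\in B$ and $\cL_{V_i}\Pi\in B\wedge T_NM$ for all $i,j$.
\end{itemize}
Then $(M,\{\cdot,\cdot\},N,B)$ is Poisson reducible.
\end{proposition}

\begin{proof}
We check \eqref{crit} at a point $p\in N$. Let $\cV$ be the space of linear
combinations of the $V_i$ with constant coefficients. By i) we can choose the
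splitting at $p$ so that $Z_a(p)=W_a(p)$ with $W_a\in\cV$, for each
$a\in\Ci(M)_B$. For $c\in\Ci(M)_B$ and $V,W\in\cV$ put
$$H_c(V,W):=\big(V(Wc)\big)(p).$$
This is symmetric in $V$ and $W$, because $[V,W](p)\in B$. Since $Wc$ vanishes on
$N\cap U$, we have $H_c(V,W)=0$ whenever $V(p)\in T_pN$, and also
$\{b,Wc\}(p)=H_c(W_b,W)$ for $b\in\Ci(M)_B$. In the identity
$$V\{b,c\}=(\cL_V\Pi)(db,dc)+\{b,Vc\}-\{c,Vb\}$$
the first term on the right vanishes at $p$ by ii). Hence
$$\big(V\{b,c\}\big)(p)=H_c(V,W_b)-H_b(V,W_c).$$
Every vector of $F_p$ has the form $V(p)$ with $V\in\cV$, and for such $V$ both
terms vanish. For $V=W_a$ we get $H_c(W_a,W_b)-H_b(W_c,W_a)$, whose cyclic sum is
zero.
\end{proof}

\begin{remark}
Letting the $V_i$ be a local frame of an integrable distribution on $M$ gives
\cite[Prop.~4.2]{FZ}, without the compatibility assumption made there. That this
assumption can be avoided is due to Cattaneo and Zambon (\cite[Thm.~6.10]{CZ2},
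\cite[\S 7]{CZ1}), who only need an integrable distribution on a submanifold
$A\supset N$ with $TA|_N=TN+D$. Their theorem is the case in which the $V_i$
extend a local frame of that distribution from $A$ to $M$: such $V_i$ are tangent
to $A$, so along $N$ their brackets lie in $D$.
\end{remark}

We end by using \eqref{jac} in a case where the Jacobi identity can fail.

\begin{example}
As in \cite[Ex.~4.4]{FZ}, take $M=\RR^4$ with
$\Pi=\sum_i\partial_{x_i}\wedge\partial_{y_i}$ and $N=\{y_2=0\}$, and let $B$ be
spanned by $V=\partial_{y_2}+\alpha\,\partial_{x_1}$, where
$\alpha=\alpha(x_1,y_1,x_2)$. The coordinates $x_1,y_1,x_2$ of $N$ have the
$B$-invariant extensions $a=x_1-\alpha y_2$, $b=y_1$, $c=x_2$. Along $N$ one finds
$Z_a=Z_b=0$ and $Z_c=V$. By \eqref{jac} the Jacobiator of the three coordinates is
$$-V\{a,b\}|_N=-V(1-y_2\,\partial_{x_1}\alpha)|_N=\partial_{x_1}\alpha .$$
So the reduced bracket is Poisson exactly when $\partial_{x_1}\alpha=0$, as found
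in \cite{FZ}.
\end{example}

\appendix
\section{Algebraic interpretation}

Let $\cM$ be a Poisson algebra, $\cI$ a multiplicative ideal and
$\rho:\cM\to\cM/\cI$ the projection. Let $\cB\subset\cD$ be multiplicative
subalgebras with
$$\rho(\cB)=\rho(\cD),\qquad\{\cB,\cI\cap\cD\}\subset\cI,\qquad
\{\cB,\cB\}\subset\cD.$$
Then \cite[Prop.~A.1]{FZ} states that $\{\rho a,\rho b\}:=\rho\{a,b\}$, for
$a,b\in\cB$, is a Poisson bracket on $\rho(\cB)$.

The second condition says precisely that, for $a\in\cB$, the operator
$\{a,\cdot\}$ descends to a derivation $Y_a:\rho(\cD)\to\cM/\cI$, so that
$$\rho\{a,u\}=Y_a(\rho u)\qquad\text{for all }u\in\cD.$$
This is the analogue of \eqref{key}. For $b,c\in\cB$, the substitution $u=b$ shows
that the bracket is a well-defined skew-symmetric biderivation. Its values lie in
$\rho(\cD)=\rho(\cB)$, and the substitution $u=\{b,c\}$ gives the Jacobi identity.

\begin{thebibliography}{99}

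\bibitem{AAFM} D.~Aguero, A.~Arsie, P.~Frejlich and I.~Mencattini,
\emph{Concurring reduction schemes for Dirac structures}, arXiv:2604.26196.

\bibitem{Ba} P.~Balseiro, \emph{The Jacobiator of nonholonomic systems and the
geometry of reduced nonholonomic brackets}, arXiv:1301.1091.

\bibitem{CZ1} A.~S.~Cattaneo and M.~Zambon, \emph{Graded geometry and Poisson
reduction}, arXiv:1009.1231.

\bibitem{CZ2} A.~S.~Cattaneo and M.~Zambon, \emph{A supergeometric approach to
Poisson reduction}, Comm. Math. Phys. \textbf{318} (2013), 675--716,
arXiv:1009.0948.

\bibitem{Co} T.~J.~Courant, \emph{Dirac manifolds}, Trans. Amer. Math. Soc.
\textbf{319} (1990), 631--661.

\bibitem{Das} A.~Das, \emph{Reduction of Nambu-Poisson manifolds by regular
distributions}, arXiv:1702.01626.

\bibitem{Di} P.~A.~M.~Dirac, \emph{Lectures on quantum mechanics}, Yeshiva
University, New York, 1964.

\bibitem{FFIM} F.~Falceto, L.~Ferro, A.~Ibort and G.~Marmo, \emph{Reduction of
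Lie-Jordan algebras: Classical}, arXiv:1309.4123.

\bibitem{FZ} F.~Falceto and M.~Zambon, \emph{An extension of the Marsden-Ratiu
reduction for Poisson manifolds}, Lett. Math. Phys. \textbf{85} (2008), 203--219,
arXiv:0806.0638.

\bibitem{MR} J.~E.~Marsden and T.~Ratiu, \emph{Reduction of Poisson manifolds},
Lett. Math. Phys. \textbf{11} (1986), 161--169.

\end{thebibliography}

\end{document}
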